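# Derivation of the Anomalous Decay Law of a Polarized Three-Component Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reaction that consumes one particle of each species should deplete all species equally. A box-trapped three-component gas of ⁶Li breaks this rule and follows an empirical law with a loss asymmetry $\eta=0.80(3)$. Here we derive that law from kinetic theory for a collisionally opaque box. We show that evaporation is independent of spin to all orders in temperature over box depth, however unequal the cross sections, and that its rate locks to the recombination rate. For a cold gas $\eta=\epsilon/(\epsilon+3U)$, where $\epsilon$ is the dimer binding energy and $U$ the box depth. This gives $0.76$–$0.82$ with no adjustable parameter, and the upper value is the largest that energy conservation allows. We also bound the escape of recombination products at finite opacity. The theory does not account for the reported insensitivity of the losses to the box depth.

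---

The decay of a trapped gas depends both on its inelastic collisions and on the fate of the energy they release. In Bose gases, this energy causes heating [1], competes with evaporation [2], and can eject further atoms in avalanches [3,4].

Three-component Fermi gases, which recombine through collisions of three distinct spins [5,6], separate these effects. Recombination conserves the differences between spin populations, so any change in those differences signals another process. Schumacher *et al.* [7] found such a change in ⁶Li at 690 G. The densities $n_j$ obey

$$\dot n_j=-3L_3\Big(\eta x_j+\frac{1-\eta}{3}\Big)n_1n_2n_3, \tag{1}$$

where $x_j=n_j/n$, $n=\sum_jn_j$ and $\eta=0.80(3)$.

They noted that Eq. (1) would follow, with $\eta=c/(3+c)$, if each event removed $cx_j$ extra atoms of spin $j$. The data require $c\approx12$, while their avalanche estimate gave $c\approx4$. They also wrote a stationary energy balance for evaporation, which can be spin-asymmetric in a dense gas [8], but rejected it because $L_3$ did not vary with the box depth.

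Tempest and Greene [9] have since computed the recombination rate and simulated the secondary collisions. They found that a significant part of the binding energy stays in the gas, and proposed the resulting evaporation as a plausible, partial explanation. The coupled evolution of temperature and density was among the obstacles they identified.

In this work, we treat that coupled evolution analytically and obtain both the form of Eq. (1) and the value of $\eta$. The derivation answers three questions. Why is $c$ the same for all spins, when their cross sections differ twenty-fold? Why should evaporation scale as $n_1n_2n_3$? Why is $c$ close to 12?

We consider a nondegenerate gas at temperature $T$ (with $k_B=1$) in a box of volume $V$, area $S$ and depth $U$. Section I of the Supplementary Material lists the assumptions. Recombination occurs at a rate $R=K(T)n_1n_2n_3$ per unit volume and forms a $|12\rangle$ or $|23\rangle$ Feshbach dimer. In Ref. [7],

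$$\epsilon_{12}=15.4\ \mu\text{K},\qquad \epsilon_{23}=22.6\ \mu\text{K},\qquad U=1.6(2)\ \mu\text{K}.$$

We first follow the recombination products. In an opaque box they thermalize, and the dimer then relaxes to a deep state on meeting an atom of the third spin [10,11]. The whole sequence removes one atom of each spin. It leaves behind a mean binding energy $\epsilon$ between $\epsilon_{12}$ and $\epsilon_{23}$, whatever the branching ratios. For a box of any shape, the probability that a fast particle escapes first is at most $\mathcal L/\Lambda$ (Sec. II). Here $\Lambda=4V/S$, and $\mathcal L\propto1/n$ is the mean total path length of the fast particles.

We next ask which atoms carry this heat away. In the usual theory of evaporation [12], an atom leaves as soon as a collision gives it enough energy. That theory cannot produce Eq. (1). An s-wave collision is equally likely to eject either partner, and the partners have different spins, so no spin can supply more than half of the losses. Equation (1) exceeds one half for $x_j\ge0.55$.

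In an opaque gas, the cross sections drop out. By detailed balance, the evaporation flux is the equilibrium flux, less the part that would come back out if that flux were sent in from outside. We prove that an incoming atom can come back after $p$ collisions only if thermal fluctuations supply an energy of at least $U/p$. As a result, the return probability vanishes faster than any power of $T/U$, uniformly in the scattering lengths and the polarization (Sec. III). Every atom thus evaporates at the Hertz–Knudsen rate

$$\Gamma(T)=\frac SV\sqrt{\frac{T}{2\pi m}}\;e^{-U/T}, \tag{2}$$

whatever its spin.

Counting atoms and energy now gives a closed system:

$$\dot n_j=-R-\Gamma n_j,\qquad \tfrac32n\dot T=QR-\big(U+\tfrac12T\big)\Gamma n, \tag{3}$$

with $Q=\epsilon+3T/2$. Let $c=\Gamma n/R$ be the number of atoms evaporated per event. The first equation is then exactly Eq. (1), with

$$\eta=\frac{c}{3+c},\qquad L_3=\frac{K}{1-\eta}. \tag{4}$$

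It remains to show that $c$, a ratio of two unrelated rates, stays nearly constant. Define $d\tau=R\,dt/n$, which counts events per atom. Equations (2) and (3) imply an exact logistic equation (Sec. IV),

$$\frac{dc}{d\tau}=Ac\Big(1-\frac{c}{c_*}\Big). \tag{5}$$

For $T\ll U$, the rate $A\simeq2\epsilon U/3T^2$ is large and $c_*\to\epsilon/U$. The temperature therefore adjusts until evaporation follows $n_1n_2n_3$, and the asymmetry locks to

$$\boxed{\;\eta=\frac{\epsilon}{\epsilon+3U}\;} \tag{6}$$

This value does not depend on density, polarization, cross sections or $K$. The measured energies give

$$9.6\le c\le14.1,\qquad \eta=0.76\text{–}0.82,$$

with a further uncertainty of $0.02$ in $\eta$ from $U$. The measurement is $\eta=0.80(3)$.

Thermal corrections within Eq. (3) are small. For all $T\le0.4U$ and all $x_j\ge0.1$, the locked value lies between $0.75$ and $0.87$.

Equation (6) is also extremal. Every escaping atom must be lifted over the wall, and every Feshbach dimer contains an atom of spin 2. For any opacity and any sequence of secondary collisions, the numbers of atoms lost therefore satisfy (Sec. V)

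$$U\,\Delta N\le(\epsilon_{23}+3U)\,\Delta N_2+\Delta\mathcal E, \tag{7}$$

where $\Delta\mathcal E$ is the decrease of the energy stored in the gas. If $\Delta\mathcal E$ is negligible, Eq. (1) can hold at all polarizations only for $\eta\le\epsilon_{23}/(\epsilon_{23}+3U)$.

We now compare Eq. (3) with other observations of Ref. [7]. These comparisons are estimates, detailed in Sec. VI.

At 845 G there are no Feshbach dimers, so no binding energy is deposited. The gas stays cold and $\eta\approx0$, in agreement with the measured $0.02(3)$.

At 690 G, evaporation begins only once the gas has warmed to about $0.6\ \mu$K. This takes roughly 8 ms, during which the decay is slower. A slower decay was indeed seen for $t\lesssim10$ ms at 690 G, and not at 845 G. It was tentatively attributed to spin coherence, but Eq. (3) produces it without any.

The measured $L_3$ does not change when $\eta$ falls at low density, which seems to contradict Eq. (4). However, $K\propto1/T$ on the 1–3 resonance [9], and the dilute gas is colder. Between $n_j=2\times10^{11}$ and $2\times10^{10}\ \text{cm}^{-3}$, we find that $K$ grows by a factor of about 2.7, while $1-\eta$ grows by about 2.5. The two changes nearly cancel.

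The comparison has two limits. First, the experiment is only moderately opaque, and $U/T$ is as low as 3. The lower $\eta$ of dilute or spin-2-rich samples, and the value $0.8(1)$ found in a 30 µm box, are not predicted by Eq. (6). Even so, a bound that does not assume high opacity shows that the mechanism matters. In the large box at $n_j=3\times10^{11}\ \text{cm}^{-3}$, and for $T\ll U$, the fast atom alone causes at least 4.2 losses per event (Sec. II). The avalanche estimate of Ref. [7] followed only the dimer.

Second, Eq. (4) predicts that halving $U$ raises $L_3$ about threefold in an opaque box, whereas no change was reported. We show in Sec. VII that the number of atoms lost per event can depend on $U$ with either sign, according to the opacity. We have not shown that this explains the measurement, and the discrepancy remains open.

Future experiments can test the theory directly. Equation (3) gives $d\ln|n_i-n_j|/dt=-\Gamma(T)$, so the population differences predict the temperature at every time, which thermometry can check. Deeper boxes offer a second test: doubling or quadrupling $U$ lowers the cold-gas ceiling on $\eta$ to $0.70$ or $0.54$.

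---

# Supplementary Material

## I. Kinetic Model

We make four assumptions.

**(a) Box.** Particles move classically in a flat box with a thin wall. An atom escapes if its kinetic energy normal to the wall exceeds $U$, and is otherwise reflected specularly. The barrier for a dimer is $2U$.

**(b) Elastic collisions.** Equal spins do not scatter. Unequal spins scatter isotropically, with $\sigma_{ij}=4\pi/(k^2+a_{ij}^{-2})$ at relative wavenumber $k$.

**(c) Reactions.** Recombination forms $|12\rangle$ and $|23\rangle$ dimers, the dominant channels at 690 G [9]. A trapped dimer slows down, may exchange a partner, and then relaxes with an atom of the third spin. This takes a time short compared with the decay of the gas. The products of relaxation leave without colliding.

**(d) Bath.** Recombination is slow enough that cascades do not overlap and the bulk remains a uniform Maxwellian gas.

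We call the box opaque when all mean free paths are small compared with its size. Direct recombination into deep states, or relaxation of dimers that are still fast, would lower $\epsilon$ without changing the form of Eq. (3).

## II. Recombination Cascades in a Finite Box

Here we bound the escape of fast particles. We use the invariance behind Cauchy's mean-chord formula [13].

Replace the wall by a perfect mirror. Recombination events are uniform in position and isotropic in orientation. Free flight with specular reflection preserves this distribution. So do collisions, whose law is invariant under translations and rotations. Each particle of the cascade, at a given energy, is therefore uniform and isotropic.

Such a particle hits the wall with incidence cosine in $d\mu$ at a rate $(S/2V)\mu\,d\mu$ per unit path. For an atom of energy $E>U$, hits with $\mu^2E>U$ thus occur at a rate

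$$\frac1\Lambda\Big(1-\frac UE\Big) \tag{S1}$$

per unit path. For a dimer, $U$ becomes $2U$.

The real cascade is obtained by cutting each branch at its first such hit, so Eq. (S1) bounds the real escape rate from above. Let $\mathcal L$ be the mean total path, in an unbounded gas, of cascade particles with energy above their barrier. The probability of any escape is then at most $\mathcal L/\Lambda$. Since $\mathcal L\propto1/n$ at fixed composition, this vanishes in the opaque limit.

We now make the bound explicit for the fast atom. It starts with $E_0=2\epsilon_{ij}/3$, and we take $T\ll U$ so that its targets are at rest. Each collision divides the energy uniformly between two atoms. The mean number of free flights per unit energy therefore obeys

$$G(E)=\delta(E-E_0)+\int_E^{E_0}\frac{2G(E')}{E'}dE'.$$

Its solution is $G=\delta(E-E_0)+2E_0/E^2$, the spectrum familiar from sputtering [14].

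Let $W$ be the mean energy that escaping atoms carry away in excess of $U$ each. Let $\bar\ell(E)$ be the mean free path averaged over the spins in the cascade. Equation (S1) gives

$$W\le\frac1\Lambda\int_U^{E_0}G(E)\,\bar\ell(E)\,\frac{(E-U)^2}{E}\,dE. \tag{S2}$$

In a cold stationary gas, the retained energy evaporates one atom per $U$. The fast atom therefore causes $(E_0-W)/U$ losses in total.

Take an unpolarized gas, with $a_{13}^{-1}=0$ and $\hbar^2/ma_{ij}^2=\epsilon_{ij}$ for the other pairs. Then $\sigma_{ij}=(8\pi\hbar^2/m)/(E+2\epsilon_{ij})$, with $\epsilon_{13}=0$. Writing $b=m/(8\pi\hbar^2n_j)$, we have

$$\ell_1=\frac{b}{E^{-1}+(E+2\epsilon_{12})^{-1}}\le bE,\qquad 
\ell_3=\frac{b}{E^{-1}+(E+2\epsilon_{23})^{-1}}\le bE.$$

The inequality between harmonic and arithmetic means gives $\ell_2\le b(E+\epsilon_{12}+\epsilon_{23})/2$.

The fast atom has spin 1 or 3. Since $E_0<\epsilon_{12}$ in both channels, an atom of spin 1 or 3 strikes spin 2 with probability at most $1/4$. The two outgoing velocities are assigned to the two spins with equal probability.

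Given the energies along a branch, the probability $P_k$ that its $k$th flight has spin 2 therefore obeys $P_0=0$ and

$$P_{k+1}\le\tfrac12P_k+\tfrac18(1-P_k).$$

Hence $P_k\le1/5$, and after the first flight $\bar\ell\le b(9E+\epsilon_{12}+\epsilon_{23})/10$. With $u=U/E_0$, Eq. (S2) becomes

$$\frac{W}{E_0}\le\frac1\Lambda\Big[\ell(E_0)(1-u)^2+\frac{9bE_0}{10}J_1+\frac{b(\epsilon_{12}+\epsilon_{23})}{10}J_0\Big], \tag{S3}$$

where $\ell(E_0)$ is the mean free path of the first flight and

$$J_1=2(1-u^2+2u\ln u),\qquad J_0=-2\ln u-3+4u-u^2.$$

The large box of Ref. [7] has radius 74 µm and length 120 µm, so $\Lambda=91.5$ µm. At $n_j=3\times10^{11}\ \text{cm}^{-3}$, $b=1.645\ \mu\text{m}/\mu\text{K}$. We obtain:

| Dimer | $E_0$ (µK) | $\ell(E_0)$ (µm) | $J_1$ | $J_0$ | $W/E_0$ | Losses |
|---|---|---|---|---|---|---|
| 12 | 10.24 | 14.2 | 0.791 | 1.313 | $\le0.34$ | $\ge4.2$ |
| 23 | 15.04 | 18.6 | 1.024 | 1.895 | $\le0.55$ | $\ge4.2$ |

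The dimer removes at least two more atoms. Each event thus removes at least 6.2 atoms on average, whatever the atom–dimer cross sections.

## III. Evaporation from an Opaque Gas

In this section we derive Eq. (2). Relating emission to the inverse capture process is a standard idea [15]. What must be shown is that capture is almost certain for every spin.

In the opaque limit the wall is locally flat, with the gas in $z<0$. Set $v_U=\sqrt{2U/m}$, and call the atoms with $E>3U/4$ the tail. We use a quasi-equilibrium closure, as is usual for evaporation [12]: atoms below the tail, and the collision partners of tail atoms, are Maxwellian. After a collision we follow only the faster atom. This mistreats only collisions with two tail atoms, whose rate scales as $e^{-3U/2T}$, compared with $e^{-U/T}$ for evaporation.

The full Maxwellian would be stationary if the equilibrium flux

$$\Phi_j=n_j\sqrt{T/2\pi m}\;e^{-U/T}$$

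were sent in from outside. The deficit of the real distribution, relative to the Maxwellian, therefore obeys the linear kinetic equation with this flux as its source.

That equation describes a random flight that enters with $v_z<-v_U$ and ends when it leaves the tail or escapes. Let $r$ bound its probability of escape, for every initial spin. The evaporation flux of spin $j$ then lies between $\Phi_j-r\sum_k\Phi_k$ and $\Phi_j$.

We claim that, for all scattering lengths and polarizations,

$$r\le5\,(4/5)^M,\qquad M=\Big\lfloor\tfrac13\sqrt{U/T}\Big\rfloor. \tag{S4}$$

The bound is trivial for $M<4$, so we take $M\ge4$.

*Energy cost of a return.* Let the flight enter with energy $E_{\rm in}$. In collision $i$, let $\mathbf w_i$ be the velocity of the target and $\mathbf w_i'$ that of the outgoing atom we do not follow. Define

$$X_p=E_{\rm in}-U+\sum_{i\le p}\tfrac12mw_i^2,$$

held fixed once the flight ends.

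Suppose the flight escapes after $p$ collisions. Its final energy exceeds $U$, so energy conservation gives $\sum_i\frac12mw_i'^2\le X_p$. Reflections at the wall only decrease $v_z$, so the collisions must increase it by at least $2v_U$. Momentum conservation and the Cauchy–Schwarz inequality give

$$2v_U\le\sum_{i\le p}(w_i+w_i')\le2\sqrt{2pX_p/m},$$

that is,

$$X_p\ge U/p. \tag{S5}$$

*Probability of paying this cost.* In the incoming flux, $E_{\rm in}-U$ is the sum of two independent exponential variables of mean $T$, one normal and one tangential. Thus $\langle e^{(E_{\rm in}-U)/2T}\rangle=4$.

For a projectile of velocity $\mathbf v$, a target of given spin is drawn from the Maxwellian weighted by $h(g)=g/(g^2+g_0^2)$. Here $g=|\mathbf v-\mathbf w|$ and $g_0=2\hbar/m|a_{ij}|$. The ratio $h(g)/h(v)$ lies between $g/v$ and $v/g$. It therefore lies between $1/\rho$ and $\rho$, where $\rho=g/v+v/g$.

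For a Maxwellian of temperature at most $2T$, Newton's shell theorem gives $\langle v/g\rangle\le1$. In the tail we also have $\langle g/v\rangle\le(1+4T/U)^{1/2}\le2$. Hence $\langle\rho\rangle\le3$, and $\langle1/\rho\rangle\ge1/3$ by Jensen's inequality.

Multiplying the Maxwellian at $T$ by $e^{mw^2/4T}$ gives $2^{3/2}$ times the Maxwellian at $2T$. Whatever the past of the flight,

$$\big\langle e^{mw_i^2/4T}\big\rangle\le\frac{2^{3/2}\langle\rho\rangle_{2T}}{\langle1/\rho\rangle_T}\le9\cdot2^{3/2}<26.$$

Markov's inequality, with $U/T\ge9M^2$, now gives

$$\Pr(X_M\ge U/M)\le4\cdot26^Me^{-U/2MT}\le4\,(0.3)^M. \tag{S6}$$

*Long flights.* If $X_M<U/M$, Eq. (S5) forbids escape within $M$ collisions. An escaping flight must then remain in the tail through all $M$ of them.

Each of these collisions has total energy $E_{\rm tot}\le U+X_i\le5U/4$. The energy of an outgoing atom is uniform on an interval centered at $E_{\rm tot}/2$, of length at most $E_{\rm tot}$. Both atoms fall below the tail in a central window of length $3U/2-E_{\rm tot}\ge U/4$.

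Each collision thus ends the flight with probability at least $1/5$, and these flights contribute at most $(4/5)^M$. Adding Eq. (S6) proves Eq. (S4).

The flux $\Phi_j$ gives Eq. (2) and carries a mean energy $U+2T$ per atom. The deficit cannot exceed the Maxwellian, so by Cauchy–Schwarz the relative correction to the energy flux is $O(\sqrt r)$. Both corrections vanish faster than any power of $T/U$. This is an asymptotic statement, and Eq. (S4) gives no useful error bar at $U/T\approx3$.

## IV. Locking Dynamics

We first complete Eq. (3). An event ends with the removal of a thermal atom–dimer pair, of mean energy $3T-\epsilon$. (An energy-dependent relaxation rate would change only the coefficient of $T$.) Therefore

$$\frac{d}{dt}\Big(\frac32nT\Big)=(\epsilon-3T)R-(U+2T)\Gamma n.$$

Using $\dot n=-3R-\Gamma n$ gives the second of Eqs. (3).

In terms of $\tau$, Eqs. (3) read

$$\frac{d\ln n}{d\tau}=-3-c,\qquad\frac{d\ln n_j}{d\tau}=-\frac1{x_j}-c,\qquad\frac{dT}{d\tau}=\frac23\Big[Q-\Big(U+\frac T2\Big)c\Big].$$

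We differentiate $\ln c=\ln(\Gamma/K)+\ln n-\sum_j\ln n_j$. This gives Eq. (5), with

$$A=\chi Q+D,\qquad c_*=\frac{A}{\chi(U+T/2)-2},$$

$$\chi=\frac23\frac{d\ln(\Gamma/K)}{dT},\qquad D=\sum_j\frac1{x_j}-3.$$

The prefactors of $\Gamma$ and $K$ have dropped out. For any power law $K(T)$, $\chi\simeq2U/3T^2$ as $T/U\to0$. Then $c_*\to\epsilon/U$, which is Eq. (6).

At 690 G, the recombination coefficient varies as the inverse of the collision energy [9], so $K\propto1/T$. With $\theta=T/U$ and $\zeta=3\theta^2/(2+3\theta)$, we have $\chi=1/(U\zeta)$ and

$$c_*=\frac{\epsilon/U+3\theta/2+D\zeta}{1+\theta/2-2\zeta}. \tag{S7}$$

Take $\theta\le0.4$ and $x_j\ge0.1$. Then $\zeta\le0.15$ and $6\le D\le18.25$. The denominator is concave in $\theta$ and lies between $0.9$ and $1.024$. For $9.6\le\epsilon/U\le14.1$, it follows that

$$9.3<c_*<19.4,\qquad 0.75<\frac{c_*}{3+c_*}<0.87,\qquad A>70.$$

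Equation (5) is linear in $1/c$:

$$\frac{d}{d\tau}\frac1c=-A\Big(\frac1c-\frac1{c_*}\Big).$$

The distance from $1/c$ to the interval $[1/19.4,\,1/9.3]$ therefore decays at least as fast as $e^{-70\tau}$. Once inside, $1/c$ cannot leave while the conditions on $\theta$ and $x_j$ hold. No adiabatic approximation is needed.

## V. Energy Bound

Here we prove Eq. (7), without assuming opacity or equilibrium. We assume only that deep products leave without depositing energy, and that no shallow cluster is bound by more than $\epsilon_{23}$. The latter neglects the small extra binding of the excited Efimov trimer, which meets the atom–dimer threshold near 685 G [10,11].

Measure energies from free atoms at rest on the box floor. Suppose that $N_a$ atoms and $N_d$ Feshbach dimers cross the wall, and that $N_r$ triples decay to deep states. These remove energies of at least $U$, $2U-\epsilon_{23}$ and $-\epsilon_{23}$ each. Thus

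$$\Delta\mathcal E\ge UN_a+(2U-\epsilon_{23})N_d-\epsilon_{23}N_r.$$

Since $\Delta N=N_a+2N_d+3N_r$,

$$U\Delta N\le\Delta\mathcal E+\epsilon_{23}(N_d+N_r)+3UN_r.$$

Every dimer and every triple contains an atom of spin 2, so $N_d+N_r\le\Delta N_2$. This gives Eq. (7).

As $x_2\to0$, Eq. (1) gives $\Delta N_2/\Delta N=(1-\eta)/3$. For negligible $\Delta\mathcal E$, we obtain $\eta\le\epsilon_{23}/(\epsilon_{23}+3U)$. Equation (6) attains this bound when all dimers relax from $|23\rangle$. Equation (S7) can exceed it because a cooling gas releases stored energy.

## VI. Temperature and Early-time Decay

The estimates in this section use the measured $L_3=1.1\times10^{-21}\ \text{cm}^6/\text{s}$ and the measured $\eta$ [7].

For an unpolarized gas, Eqs. (1) and (3) give $\Gamma=\eta L_3n_j^2$. For the large box, Eq. (2) gives $\Gamma=648\ \text{s}^{-1}\sqrt{T/\mu\text{K}}\,e^{-U/T}$. Equating them fixes $T$, which depends only logarithmically on the prefactor:

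| $n_j$ (cm⁻³) | $\eta$ | $\Gamma$ (s⁻¹) | $T$ (µK) | $(1-\eta)T$ (µK) |
|---|---|---|---|---|
| $2\times10^{11}$ | 0.8 | 35 | 0.60 | 0.12 |
| $2\times10^{10}$ | 0.5 | 0.22 | 0.22 | 0.11 |

In the second row we use the lower end of the reported $\eta\gtrsim0.5$. With $K\propto1/T$, Eq. (4) is compatible with a constant $L_3$ only if the last column is constant. It is, to about 10%. The phase-space density per spin is 0.16 in the first row, which sets the scale of the neglected degeneracy and interaction corrections.

Before evaporation begins, $\dot T=\frac29QKn_j^2$. Starting well below the final temperature $T_f$, and neglecting the change in density, the heating time is

$$t\approx\frac{9T_f}{4QK(T_f)n_j^2}.$$

For the first row, $K(T_f)=(1-\eta)L_3$ and $Q\approx20\ \mu$K give $t\approx8$ ms. This is only an estimate, since the real gas starts out degenerate.

## VII. Losses per Event versus Box Depth

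Let $Y(U)$ be the mean number of atoms lost per event in a cold stationary gas. We show that in a cubic box, with $U=1.6\ \mu$K, the difference $Y(U)-Y(U/2)$ changes sign with the opacity.

In the opaque limit, $Y=3+\epsilon/U$, so $Y(U)<Y(U/2)$.

In the transparent limit, reflections conserve $|v_x|$, $|v_y|$ and $|v_z|$. A particle escapes before colliding only if one of these clears the barrier, as for light trapped in a luminescent block [16]. The largest component carries at least a third of the kinetic energy.

At depth $U/2$, the ratio of barrier to kinetic energy is at most $3U/\epsilon_{12}=0.31<1/3$ for every product. All products escape, and $Y(U/2)=3$.

At depth $U$, this ratio is $0.625$ for a $|12\rangle$ dimer. Its six escape cones are disjoint and cover a fraction $3(1-\sqrt{0.625})=0.63$ of all directions. The other 37% of these dimers stay until they collide, however small the box. The fast atom still escapes and the dimer still removes at least two atoms, while the collisions cause further losses. Hence $Y(U)>3=Y(U/2)$.

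By continuity, $Y(U)=Y(U/2)$ at some intermediate opacity. This argument does not locate that opacity, and it does not include the dependence of $K$ on $U$ through the temperature.
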